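\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks,citecolor=green!60!black,linkcolor=blue!70!black]{hyperref}

\newcommand{\define}[1]{\textcolor{Maroon}{\emph{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The codegree threshold for spanning tight components\\ does not tend to zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
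\maketitle

\begin{abstract}
We prove that there is an absolute constant $c>0$ such that, for every $k\ge 2$ and every $n\ge k/c$, some $n$-vertex $k$-uniform hypergraph with minimum codegree at least $cn$ has no spanning tight component. This determines the threshold up to an absolute constant factor in all uniformities. It disproves the conjecture of Illingworth, Lang, M\"uyesser, Parczyk, and Sgueglia that codegree $n/k$ suffices, and with it a conjecture of Georgakopoulos, Haslegrave, Montgomery, and Narayanan on spanning spheres.
\end{abstract}

\section{Introduction}

A host graph can contain a connected spanning structure only if it is connected itself, and this obstruction is often the decisive one. In Dirac's theorem \cite{Dirac}, for example, the minimum degree $n/2$ that forces a Hamilton cycle is essentially the degree needed to exclude two disjoint cliques. For graphs, the degree threshold for connectivity is an exercise. For hypergraphs of large uniformity, not even its order of magnitude has been known. The purpose of this paper is to determine it.

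Call two edges of a $k$-uniform hypergraph (a \define{$k$-graph}) adjacent if they have $k-1$ vertices in common. The connected components of this adjacency relation are the \define{tight components}. A tight component \define{misses} a vertex if none of its edges contains that vertex, and it is \define{spanning} if it misses no vertex. The \define{minimum codegree} of a $k$-graph is the largest $d$ such that each set of $k-1$ vertices lies in at least $d$ edges.

Spanning tight components are necessary for tight Hamilton cycles, which appear at codegree $n/2+o(n)$ by a theorem of R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS}. They are also necessary for \define{spanning spheres}, that is, triangulations of $\mathbb{S}^{k-1}$ that use every vertex and whose facets are edges. Answering a question of Gowers and Conlon, Georgakopoulos, Haslegrave, Montgomery, and Narayanan \cite{GHMN} showed that codegree $n/3+o(n)$ forces a spanning sphere when $k=3$. For general $k$, they constructed $k$-graphs of codegree about $n/k$ without a spanning tight component, and conjectured that codegree $n/k$ forces a spanning sphere. Illingworth, Lang, M\"uyesser, Parczyk, and Sgueglia singled out the connectivity statement on which this conjecture depends.

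\begin{conjecture}[\cite{ILMPS}]\label{conj:main}
If a $k$-graph on $n$ vertices has minimum codegree at least $n/k$, then one of its tight components is spanning.
\end{conjecture}

The case $k=2$ is trivial, and the case $k=3$ is due to Mycroft (see \cite{GHM}). Di Braccio, Hearn, Lada, Neve, and Zhang \cite{DHLNZ} recently settled the case $k=4$ by proving that, in an $n$-vertex $4$-graph, minimum codegree $\lfloor n/4\rfloor$ guarantees a spanning tight component. Their bound passes to all larger uniformities by taking links. To our knowledge, the best bounds on the threshold for $k\ge5$ were thus about $n/k$ from below and $n/4$ from above. For related results under vertex degree and density conditions, see \cite{ALLR,LWZZ}.

We show that it is the upper bound that has the right order.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. For all $k\ge2$ and $n\ge k/c$, there is an $n$-vertex $k$-graph with minimum codegree at least $cn$ in which every tight component misses at least $n/(4k)$ vertices.
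\end{thm}

Hence Conjecture~\ref{conj:main} and the conjecture on spheres fail for every sufficiently large $k$, and they remain false if $1/k$ is replaced by any function of $k$ that tends to zero. Both quantities in Theorem~\ref{thm:main} are best possible up to absolute constant factors, by the following simple observation.

\begin{obs}\label{obs:upper}
Let $n\ge k\ge 2$, and let $H$ be an $n$-vertex $k$-graph with minimum codegree at least $\delta n>0$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{upper:1} If $k\ge4$ and $\delta\ge1/4$, then $H$ has a spanning tight component.
\item\label{upper:2} Some tight component of $H$ misses at most $n/(\delta k)$ vertices.
\end{enumerate}
\end{obs}

As in \cite{GHM,DHLNZ}, we view tight components as the colour classes of a colouring of the $(k-1)$-sets. We obtain our colouring from the next statement. Informally, it says that one can name an element missing from a given multiset in such a way that a single step in a lattice of \emph{bounded} dimension protects the answer against the deletion of any one element.

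\begin{thm}\label{thm:colouring}
There is an absolute constant $D$ such that the following holds for every integer $t\ge1$. There are a set $W$ with $|W|\le3t$ and a map $\chi$, assigning a colour $\chi(A,y)\in W$ to each multiset $A$ on $W$ of size at most $t$ and each $y\in\Z^D$, such that for all $A$ and $y$,
\begin{enumerate}[label=\textnormal{(C\arabic*)}]
\item\label{C1} $\chi(A,y)\notin A$; and
\item\label{C2} there is $y'\in\Z^D$ with $\|y'-y\|_\infty\le1$ such that $\chi(A-u,y')=\chi(A,y)$ for every $u\in A$.
\end{enumerate}
\end{thm}

It is easy to achieve this with $D$ of order $\log t$, since the position $y$ can then record the name of the colour. To do better, we record only a \emph{label}, which identifies the colour among those in use nearby. The heart of the proof is a procedure that turns a construction with very many labels into one with far fewer. It runs many copies of the given construction side by side and selects one of them in a stable manner. The cost of this selection does not depend on $t$, so the procedure can be repeated until the number of labels is an absolute constant.

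\paragraph{Organisation.} Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:main} we prove Observation~\ref{obs:upper}, deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:colouring}, and prove the latter assuming two lemmas. The first lemma, which reduces the number of labels, is proved in Section~\ref{sec:reduce}. The second supplies the selection rule used there, and is proved in Section~\ref{sec:select}. Section~\ref{sec:conclusion} lists some open problems.

\section{Notation}\label{sec:notation}

We write $[m]=\{1,\dots,m\}$. A \define{multiset} on a finite set $W$ is a vector $A$ of non-negative integers indexed by $W$, and its \define{size} is $|A|=\|A\|_1$. We write $u\in A$ if $A(u)\ge1$; in that case $A-u$ is obtained by decreasing $A(u)$ by one. Elements of $W$ are called \define{colours}.

Throughout, $q\coloneqq15000$. A \define{state} over $W$ is a pair $(A,y)$, where $A$ is a multiset on $W$ and $y\in\R^{2q}$. We call $y$ its \define{position}, and write $y^1,y^2\in\R^q$ for the two \define{halves} of $y$. Distances between positions, and between their halves, are measured in the $\ell_\infty$-norm. The \define{distance} between states $(A,y)$ and $(A',y')$ is
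\[\max\bigl\{\|A-A'\|_1,\ \|y-y'\|_\infty\bigr\}.\]
A point is \define{within distance $r$} of a set if it is at distance at most $r$ from some member of that set. We make no attempt to optimise constants or exponents.

\section{Overview and proof of the main results}\label{sec:main}

We start with the upper bounds. We then construct the hypergraph from the colouring of Theorem~\ref{thm:colouring}, and spend the rest of the section on that colouring.

\begin{proof}[Proof of Observation~\ref{obs:upper}]
For \ref{upper:1}, fix a set $Z$ of $k-4$ vertices. The $4$-sets $e\subseteq V(H)\setminus Z$ with $e\cup Z\in E(H)$ form a $4$-graph on at most $n$ vertices with minimum codegree at least $n/4$. By the theorem of \cite{DHLNZ} quoted above, it has a spanning tight component. Adding $Z$ to its edges gives edges of a single tight component of $H$, and they cover $V(H)$.

Part \ref{upper:2} is a standard leave-one-out count. For a $(k-1)$-set $F$, let $C(F)$ be the tight component of the edges containing $F$. Given any $k$-set $e$, say that $u\in e$ is \emph{missed} if $C(e\setminus\{u\})$ misses $u$. If $u\ne u'$ are both missed, then $C(e\setminus\{u\})\ne C(e\setminus\{u'\})$, as the latter covers $u$. So no vertex extends both $e\setminus\{u\}$ and $e\setminus\{u'\}$ to an edge. It follows that $e$ has at most $1/\delta$ missed vertices. The average over $F$ of the number of vertices that $C(F)$ misses is therefore at most $\delta^{-1}\binom nk/\binom n{k-1}\le n/(\delta k)$.
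\end{proof}

In the construction of \cite{GHMN}, a checksum modulo $k$ forces a vertex that leaves an edge to be replaced by one from the same part. We also use checksums, but in order to store a point of $\Z^D$. The stored point stays fixed when one `ordinary' vertex is exchanged for another, and it takes a step of our choosing when the number of ordinary vertices goes up.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:colouring}]
Put $c=3^{-5D}/20$, where we may assume $D\ge1$, and take $W$ and $\chi$ from Theorem~\ref{thm:colouring} with $t=k-1$. For each $w\in W$, create a class $V_w$ of $\lceil n/(4k)\rceil$ \emph{special} vertices. These number at most $3n/4+3k\le4n/5$ in total. Call the remaining vertices \emph{ordinary}. Each ordinary vertex $v$ receives a \emph{type}
\[\bigl(\sigma(v),\alpha_0(v),\beta_0(v),\alpha_1(v),\beta_1(v)\bigr)\in\{-1,0,1\}^D\times(\Z_3^D)^4,\]
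in such a way that each of the $3^{5D}$ types is used at least $\lfloor4cn\rfloor\ge cn+k$ times.

We multiply elements of $\Z_3^D$ coordinatewise. For a set $X$ of ordinary vertices, let $\sigma(X)\in\Z^D$ and $\alpha_i(X),\beta_i(X)\in\Z_3^D$ be the sums of the respective functions over $X$, and put
\[h_i(X)\coloneqq\alpha_i(X)\beta_i(X)+\sum_{v\in X}\alpha_i(v)\beta_i(v)\qquad(i\in\{0,1\}).\]
We need two identities. First, if $\alpha_i(X)=\beta_i(X)=0$, then for every $v\in X$,
\begin{equation}\label{eq:remove}
h_i(X\setminus\{v\})=(-\alpha_i(v))(-\beta_i(v))+h_i(X)-\alpha_i(v)\beta_i(v)=h_i(X).
\end{equation}
Second, for every $X$ and every ordinary $v\notin X$,
\begin{equation}\label{eq:add}
h_i(X\cup\{v\})=h_i(X)+\alpha_i(X)\beta_i(v)+\alpha_i(v)\bigl(2\beta_i(v)+\beta_i(X)\bigr).
\end{equation}
We can choose $\beta_i(v)$ so that the last bracket is the all-ones vector. A suitable choice of $\alpha_i(v)$ then gives \eqref{eq:add} any prescribed value.

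Let $y(X)$ be the unique point of $\Z^D$ with $\|y(X)-\sigma(X)\|_\infty\le1$ and $y(X)\equiv h_i(X)\pmod3$, where $i\equiv|X|\pmod2$. Given a $(k-1)$-set $F$, let $X$ be its set of ordinary vertices and let $A$ be the multiset with $A(w)=|F\cap V_w|$. Give $F$ the colour $\chi(A,y(X))$. The edges of $H$ are the $k$-sets whose $(k-1)$-subsets all have the same colour. Adjacent edges share a $(k-1)$-set, so each tight component has a single colour $w$. By \ref{C1}, it misses all of $V_w$.

It remains to bound the codegree of a set $F$ as above. Let $i\equiv|X|\pmod 2$ and $y=y(X)$, and let $y'$ be given by \ref{C2} for $(A,y)$. By the remark after \eqref{eq:add}, there is a type such that, for each $v\notin F$ of that type, the set $X^+=X\cup\{v\}$ satisfies
\[\sigma(X^+)=y,\qquad\alpha_i(X^+)=\beta_i(X^+)=0,\qquad h_{1-i}(X^+)\equiv y'\pmod3.\]
We claim that $F\cup\{v\}$ is an edge. For every $v'\in X^+$, identity \eqref{eq:remove} gives $h_i(X^+\setminus\{v'\})=h_i(X^+)=h_i(X)$, and $\sigma(X^+\setminus\{v'\})$ is within distance $1$ of $y$. Hence $y(X^+\setminus\{v'\})=y$, and deleting an ordinary vertex from $F\cup\{v\}$ leaves a set of colour $\chi(A,y)$. Moreover, $y(X^+)=y'$. So deleting a vertex of $V_u$ leaves a set of colour $\chi(A-u,y')=\chi(A,y)$. This proves the claim, and there are at least $cn$ choices for $v$.
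\end{proof}

To prove Theorem~\ref{thm:colouring}, we replace \ref{C2} by a more flexible condition, phrased as a game. The game starts at a state $(A,y)$. In each \emph{turn}, an adversary deletes one element from the multiset, after which a walker moves the position by at most $v$. It ends when the multiset is empty. We say that $(A,y)$ is \define{$v$-safe} for a set of states $U$ if $(A,y)\in U$ and the walker has a strategy ensuring that the state lies in $U$ after every turn. Note that in this case, for every $u\in A$, some state $(A-u,y')$ with $\|y'-y\|_\infty\le v$ is again $v$-safe for $U$.

\begin{defn}[Systems and schemes]\label{defn:system}
An \define{$(s,\ell,t)$-system} on $W$ with $K$ \define{labels} is a family of sets of states $U_{w,a}$, where $w\in W$ and $a$ ranges over a set of size $K$, such that the following hold with $U_w\coloneqq\bigcup_aU_{w,a}$.
\begin{enumerate}[label=\textnormal{(S\arabic*)}]
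\item\label{S1} Every $(A,y)\in U_w$ has $A(w)\le\ell$.
\item\label{S2} For every label $a$ and all $w\ne w'$, each state in $U_{w,a}$ is at distance more than $s$ from each state in $U_{w',a}$.
\item\label{S3} Every state $(A,y)$ with $|A|\le t$ is $(1/s)$-safe for some $U_w$.
\end{enumerate}
For an integer $s\ge5$, an \define{$s$-scheme} on $W$ is an $(s,s,(s-4)|W|)$-system on $W$.
\end{defn}

Covers by a few families of well-separated sets, as in \ref{S2}, come from the theory of asymptotic dimension. Dranishnikov and Sapir \cite{DS} studied them at a fixed scale, in particular for high-dimensional $\ell_1$-lattices. The additional demand here is that a walker of low speed can keep a colour for the whole game.

\begin{obs}\label{obs:basic}
Let $W$ be a non-empty finite set.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{basic:1} For all $s$ and $t$, there is an $(s,\lfloor t/|W|\rfloor,t)$-system on $W$ with $|W|$ labels. In particular, for each $s\ge5$ there is an $s$-scheme on $W$ with $|W|$ labels.
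\item\label{basic:2} If there is an $(s,\ell,t)$-system on $W$ with $K$ labels, then for each integer $b\ge1$ there is an $(s,\lfloor\ell/b\rfloor,t)$-system on $W\times[b]$ with $bK$ labels.
\end{enumerate}
\end{obs}

\begin{proof}
For \ref{basic:1}, let $U_{w,w}$ consist of all states with $A(w)\le t/|W|$, and let the other sets be empty. The walker need never move.

For \ref{basic:2}, given a multiset $A$ on $W\times[b]$, put $\bar A(w)=\sum_iA(w,i)$. To the colour $(w,i)$ and the label $(a,i)$, assign the states $(A,y)$ with $(\bar A,y)\in U_{w,a}$ and $A(w,i)\le\ell/b$. Let the other sets be empty. Then \ref{S1} is clear, and \ref{S2} holds because $A\mapsto\bar A$ does not increase distances. If $(\bar A,y)$ is safe for $U_w$, then $A(w,i)\le\ell/b$ for some $i$. This inequality survives deletions, so the same strategy proves \ref{S3}.
\end{proof}

Our main lemma takes a scheme with a large parameter $S$ and returns one with a much smaller parameter $s$. The new scheme has worse separation and a faster walker, but it has far fewer labels. Crucially, the lemma places no restriction on $|W|$.

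\begin{lem}\label{lem:reduce}
There is $s_0\ge14$ such that the following holds for every integer $s\ge s_0$, where $S=s^{50}$ and $b=s^{49}+2s^{43}$. Suppose that there is an $S$-scheme on $W$ with $K\le S^{140}$ labels, and let $m$ be an integer with $SK\le m\le S^{141}$. Then there is an $s$-scheme with at most $s^{140}$ labels on a set of size $mb|W|$.
\end{lem}

In the proof we take $m$ copies of the given scheme on disjoint sets of colours, so that adding or deleting an element affects only one copy. The copies vote for labels. We select a label that has received votes, and then a copy that is close to voting for that label. By \ref{S2}, these two choices identify a colour. Each choice amounts to picking a nearly maximal coordinate of a vector that changes little in the $\ell_1$-norm, and whose dimension is bounded by a power of $s$. The next lemma does this at a cost that is independent of the exponent in that power.

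\begin{lem}\label{lem:select}
Let $\rho$ be a sufficiently large integer, let $1\le d\le2^\rho$, and let $X=\{0,1,\dots,2^\rho\}^d$. There are maps $\iota\colon X\to[d]$ and $\kappa\colon X\to[\rho^{11}]$ such that
\begin{enumerate}[label=\textnormal{(M\arabic*)}]
\item\label{M1} $x_{\iota(x)}\ge\max_ix_i-\rho^{11}$ for all $x\in X$; and
\item\label{M2} $\iota(x)=\iota(x')$ whenever $\kappa(x)=\kappa(x')$ and $\|x-x'\|_1\le\rho$.
\end{enumerate}
\end{lem}

The selected colour may cease to be selected as the game proceeds. We therefore also give each colour a sparse network of `rails' in $\R^{2q}$, along which the walker can follow the strategy of the selected copy. The rails need only two further labels. We now show how Lemma~\ref{lem:reduce} completes the proof.

\begin{proof}[Proof of Theorem~\ref{thm:colouring}]
We first prove the following by induction on $\lceil x\rceil$.
\begin{enumerate}[label=($\ast$)]
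\item\label{star} For every real $x\ge1$ and every integer $s\ge s_0$, there is an $s$-scheme with at most $s^{140}$ labels on a set whose size lies in $[x,2x]$.
\end{enumerate}
If $x\le s^{140}$, apply Observation~\ref{obs:basic}\ref{basic:1} to a set of size $\lceil x\rceil$. Otherwise, let $S$ and $b$ be as in Lemma~\ref{lem:reduce}, and put $m=\min\{S^{141},\lfloor x/b\rfloor\}$ and $x'=x/(mb)$. Then $1\le x'\le x/2$, and $m\ge s^{90}\ge2S$ because $b\le S$. We claim that there is an $S$-scheme with at most $m/S\le S^{140}$ labels on a set whose size lies in $[x',2x']$. If $m=S^{141}$, this is the induction hypothesis. If not, then $x'<2$, and we apply Observation~\ref{obs:basic}\ref{basic:1} to a set of size $\lceil x'\rceil\le2$. Lemma~\ref{lem:reduce} now gives \ref{star}.

Fix $s=s_0$, and an integer $p$ with $3^p\ge(s+1)s^{140}$. For every $t\ge1$, there is an $(s,0,t)$-system with at most $3^p$ labels on a set $W$ of size at most $3t$. Indeed, if $t<s$, use Observation~\ref{obs:basic}\ref{basic:1} with $|W|=t+1$. If $t\ge s$, use \ref{star} with $x=t/(s-4)$, followed by Observation~\ref{obs:basic}\ref{basic:2} with $b=s+1$; this gives $|W|\le2(s+1)t/(s-4)\le3t$. After adding empty sets, we may assume that the set of labels is $\Z_3^p$.

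Put $D=2q+p$. We write points of $\Z^D$ as $(y,z)$ with $y\in\Z^{2q}$ and $z\in\Z^p$, and let $\bar z\in\Z_3^p$ be the reduction of $z$ modulo $3$. For $|A|\le t$, say that a colour $w$ \emph{claims} $(A,y,z)$ if
\begin{enumerate}[label=(\alph*)]
\item\label{claim:a} some state $(A,y^*)$ with $\|y^*-y\|_\infty\le1$ is $(1/s)$-safe for $U_w$; and
\item\label{claim:b} $(A,y)$ is within distance $1$ of $U_{w,\bar z}$.
\end{enumerate}
By \ref{claim:b} and \ref{S2}, at most one colour claims $(A,y,z)$. If there is one, let it be $\chi(A,y,z)$. Otherwise, let $\chi(A,y,z)$ be any $w$ such that $(A,y)$ is $(1/s)$-safe for $U_w$, which exists by \ref{S3}.

In both cases, $w=\chi(A,y,z)$ satisfies \ref{claim:a} for some $y^*$. Then $A(w)=0$ by \ref{S1}, which is \ref{C1}. For \ref{C2}, take a label $a$ with $(A,y^*)\in U_{w,a}$. Let $y'\in\Z^{2q}$ be within distance $1/2$ of $y^*$, and let $z'\in\Z^p$ satisfy $\bar z'=a$ and $\|z'-z\|_\infty\le1$. As $y$ and $y'$ are integer points at distance at most $3/2$, we also have $\|y'-y\|_\infty\le1$. Now let $u\in A$. The state $(A-u,y')$ is within distance $1$ of $(A,y^*)\in U_{w,\bar z'}$. Furthermore, some state $(A-u,y^{**})$ with $\|y^{**}-y'\|_\infty\le1/s+1/2\le1$ is $(1/s)$-safe for $U_w$. Hence $w$ claims $(A-u,y',z')$, and so $\chi(A-u,y',z')=w$.
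\end{proof}

\section{Reducing the number of labels}\label{sec:reduce}

Here we deduce Lemma~\ref{lem:reduce} from Lemma~\ref{lem:select}. Let $s$ be sufficiently large, and let $(U_{w,a})$ be the given $S$-scheme on $W$, with label set $[K]$. Put
\[\rho=s^4,\qquad N=\rho^{11}=s^{44},\qquad t=(S-4)|W|,\qquad t'=(s-4)mb|W|.\]
We will construct an $(s,S+2N,t')$-system on $[m]\times W$ with $4^qN^2+2$ labels. This suffices: since $S+2N=bs$, Observation~\ref{obs:basic}\ref{basic:2} turns it into an $s$-scheme on a set of size $mb|W|$, with $b(4^qN^2+2)\le s^{140}$ labels.

We call states over $W$ \emph{old}, and states over $[m]\times W$ \emph{new}. For each old state $(B,z)$ with $|B|\le t$, fix a colour $w(B,z)$ and a label $a(B,z)$ such that $(B,z)$ is $(1/S)$-safe for $U_{w(B,z)}$ and lies in $U_{w(B,z),a(B,z)}$.

For a multiset $A$ on $[m]\times W$ and $j\in[m]$, let $A_j$ be the multiset on $W$ with $A_j(w)=A(j,w)$. If $|A|\le t'$, then the number of $j$ with $|A_j|>t$ is at most
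\begin{equation}\label{eq:light}
\frac{t'}{t}=m\Bigl(1-\frac4s\Bigr)\frac{S+2N}{S-4}\le m-\frac ms.
\end{equation}
Since $K$, $m$, and $N+1$ are all at most $S^{141}\le2^\rho$, we can apply Lemma~\ref{lem:select} in dimensions $K$ and $m$. We write $\iota$ and $\kappa$ for the resulting maps in either dimension.

\subsection{Choosing a copy}

To each new state $(A,y)$ with $|A|\le t'$ we attach an owner, a witness, and a signature, in three steps.

\emph{Rounding the position.} Let $\hat y=\rho\lfloor y/\rho\rfloor$, where the floor is taken coordinatewise, and let $\varepsilon\in\Z_2^{2q}$ be the reduction of $\lfloor y/\rho\rfloor$ modulo $2$.

\emph{Selecting a label.} Define $p\in\{0,\dots,m\}^K$ by
\[p_i=\bigl|\{j\in[m]:|A_j|\le t\text{ and }a(A_j,\hat y)=i\}\bigr|,\]
and let $a=\iota(p)$. By \eqref{eq:light} and \ref{M1}, we have $p_a\ge m/(sK)-N\ge s^{49}-s^{44}>0$.

\emph{Selecting a copy.} Let $\mathcal B$ be the set of multisets $B$ on $W$ with $|B|\le t$ and $a(B,\hat y)=a$. It depends only on $a$ and $\hat y$, and it contains some $A_i$ because $p_a>0$. Define $x\in\{0,\dots,N+1\}^m$ by
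\[x_i=\max\Bigl\{0,\ N+1-\min_{B\in\mathcal B}\|A_i-B\|_1\Bigr\},\]
and let $j=\iota(x)$. As $\max_ix_i=N+1$, property \ref{M1} gives $x_j\ge1$. So we may fix $B\in\mathcal B$ with $\|A_j-B\|_1\le N$.

The \define{witness} of $(A,y)$ is the old state $(B,\hat y)$. Its \define{owner} is $(j,w(B,\hat y))\in[m]\times W$, and its \define{signature} is $(\varepsilon,\kappa(p),\kappa(x))$. There are $4^qN^2$ possible signatures.

\begin{claim}\label{clm:owner}
If two new states have the same signature and are at distance at most $\rho/2$, then they have the same owner.
\end{claim}

\begin{proof}
Let the states be $(A,y)$ and $(A',y')$, and use primes for the data of the second. The vectors $\lfloor y/\rho\rfloor$ and $\lfloor y'/\rho\rfloor$ differ by at most one in each coordinate and agree modulo $2$, so $\hat y=\hat y'$. We have $A_i\ne A_i'$ for at most $\rho/2$ indices $i$, and each of these contributes at most $2$ to $\|p-p'\|_1$. Thus $\|p-p'\|_1\le\rho$, and \ref{M2} gives $a=a'$.

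Consequently $\mathcal B=\mathcal B'$, so $\|x-x'\|_1\le\sum_i\|A_i-A_i'\|_1\le\rho$. A second application of \ref{M2} gives $j=j'$. The two witnesses are therefore at distance at most $2N+\rho/2\le S$. They have the same label $a$, and hence the same colour by \ref{S2}.
\end{proof}

For each colour $(j,w)$ and each signature $\psi$, let the \define{territory} $T_{(j,w),\psi}$ be the set of new states within distance $\rho/8$ of a state with owner $(j,w)$ and signature $\psi$.

\subsection{Laying the rails}

The lattice $2s^2\Z^q$ has $s^q$ cosets in $2s\Z^q$, and $mK\le S^{281}\le s^q$. Assign distinct cosets $\Gamma(j,a)$ to the pairs $(j,a)\in[m]\times[K]$. Points in different cosets are at distance at least $2s$, while every point of $\R^q$ is within distance $s^2$ of every coset.

For each colour $(j,w)$ and each $i\in\{1,2\}$, let the \define{rail} $R_{(j,w),i}$ be the set of new states $(A,y)$ for which there is a label $a\in[K]$ such that
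\begin{equation}\label{eq:rail}
y^i\in\Gamma(j,a)\qquad\text{and}\qquad(A_j,y)\text{ is within distance }2N\text{ of }U_{w,a}.
\end{equation}
Let $U'_{(j,w)}$ be the union of all territories and both rails of $(j,w)$. A walker on the rails holds one half of the position in a suitable coset while moving the other half. By alternating between the halves, it can travel in any direction and can also change from one old label to another.

\begin{claim}\label{clm:safe}
A new state with owner $(j,w)$ is $(1/s)$-safe for $U'_{(j,w)}$.
\end{claim}

\begin{proof}
We write $(A,y)$ for the current state of the game. The walker maintains an old state $(B,z)$, called the \emph{shadow}, which is initially the witness. When the adversary deletes an element $(j,u)$ with $u\in B$, the walker deletes $u$ from $B$ and moves $z$ by at most $1/S$, so that the shadow remains $(1/S)$-safe for $U_w$. In all other turns the shadow is unchanged. Then $\|A_j-B\|_1$ never increases, so it is always at most $N$.

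Let the \emph{guide} $g\in\R^{2q}$ start at the initial position $y$ and make the same moves as $z$. Thus $\|g-z\|_\infty\le\rho$ throughout. Divide the game into \emph{phases} of $\tau=3s^3$ turns; the last phase may be cut short. The guide moves by at most $\tau/S\le1$ during each phase.

At the start of phase $h\ge1$, let $i\in\{1,2\}$ have the parity of $h$. The walker picks a label $a_h$ such that the shadow lies in $U_{w,a_h}$, and a \emph{target} in $\Gamma(j,a_h)$ within distance $s^2$ of $g^i$. During the phase, it moves $y^i$ to the target in $\tau$ equal steps and leaves the other half fixed.

When phase $h$ starts, $y^i$ is at its initial location if $h\le2$, and at the target of phase $h-2$ otherwise. Either way, it is within distance $s^2+2$ of $g^i$. So the distance to be travelled is at most $2s^2+2\le\tau/s$, and each step has length at most $1/s$. It also follows that $\|y-g\|_\infty\le s^2+3$ at all times.

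Throughout the first phase, the state is within distance $\tau\le\rho/8$ of the initial state, and hence lies in a territory of $(j,w)$. Now consider the state after a turn of phase $h\ge2$. The half that is being held fixed lies in $\Gamma(j,a_{h-1})$. Let $(B^\circ,z^\circ)\in U_{w,a_{h-1}}$ be the shadow at the start of phase $h-1$. Then
\[\|A_j-B^\circ\|_1\le N+2\tau\le2N\qquad\text{and}\qquad\|y-z^\circ\|_\infty\le(s^2+3)+\rho+2\le2N.\]
Hence \eqref{eq:rail} holds for the fixed half with $a=a_{h-1}$, and the state lies on a rail of $(j,w)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reduce}}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
We check that the territories and rails form an $(s,S+2N,t')$-system on $[m]\times W$, whose labels are the signatures together with $1$ and $2$. Property \ref{S3} is Claim~\ref{clm:safe}.

If $(A,y)\in U'_{(j,w)}$, then there is $(B,z)\in U_w$ with $\|A_j-B\|_1\le2N$. For rails this is part of \eqref{eq:rail}, and for territories it holds because $N+\rho/8\le2N$. Hence $A(j,w)\le B(w)+2N\le S+2N$, which is \ref{S1}.

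For \ref{S2}, suppose first that a state of $T_{(j,w),\psi}$ and a state of $T_{(j',w'),\psi}$ are at distance at most $s$. Then two states with signature $\psi$ and owners $(j,w)$ and $(j',w')$ are at distance at most $\rho/4+s\le\rho/2$. By Claim~\ref{clm:owner}, we have $(j,w)=(j',w')$.

Finally, suppose that a state of $R_{(j,w),i}$ and a state of $R_{(j',w'),i}$ are at distance at most $s$, and let $a$ and $a'$ be the corresponding labels in \eqref{eq:rail}. Then $\Gamma(j,a)$ and $\Gamma(j',a')$ contain points at distance at most $s$, so $(j,a)=(j',a')$. It follows that $U_{w,a}$ and $U_{w',a}$ contain states at distance at most $4N+s\le S$. By \ref{S2} for the given scheme, $w=w'$.
\end{proof}

\section{Selecting a nearly maximal coordinate}\label{sec:select}

It remains to prove Lemma~\ref{lem:select}. We perturb the coordinates by a slowly varying Gaussian field and select the largest one. At a typical point, this choice is constant on the surrounding ball of radius $\rho$. We repeat the experiment polynomially many times in $\rho$, and show that the points at which it always fails form small clusters. This step follows the shattering argument of Beck \cite{Beck}, with a correlation estimate in place of independence. The clusters are then handled by the standard ball-growing method for decomposing graphs (see, for instance, Linial and Saks \cite{LS}).

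We may assume that $d\ge2$. In this section, distances in $X$ are measured in the $\ell_1$-norm, and $B(x,h)$ is the ball of radius $h$ around $x$ in $X$. Put
\[\eta=\rho^{-6},\qquad r=\rho^9,\qquad L=2^\rho.\]
As $\rho$ is large, for all positive integers $h$ we have
\begin{equation}\label{eq:volume}
|B(x,h)|\le(2d+1)^h\le e^{\rho h}\qquad\text{and}\qquad|X|\le e^{\rho L}.
\end{equation}

The kernel $e^{-\eta\|x-x'\|_1}$ is positive semidefinite. Indeed, it is the probability that $x$ and $x'$ lie in the same part when $X$ is cut along each hyperplane $x_i=h+1/2$, for $i\in[d]$ and $h\in\Z$, independently with probability $1-e^{-\eta}$. So we may let $\xi_1,\dots,\xi_d$ be independent centred Gaussian fields on $X$, each with covariance
\[\mathbb E\,\xi_i(x)\xi_i(x')=(1-\eta)e^{-\eta\|x-x'\|_1}+\eta\,\mathbf 1_{x=x'}.\]
Each $\xi_i(x)$ is a standard normal variable. Put $f_i(x)=x_i/\rho^2+\xi_i(x)$. We call $x$ \define{good} if the following hold, and \define{bad} otherwise.
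\begin{enumerate}[label=\textnormal{(G\arabic*)}]
\item\label{G1} $|\xi_i(x)|\le2\sqrt\rho$ for all $i\in[d]$.
\item\label{G2} $|\xi_i(x')-\xi_i(x)|\le1/\rho$ for all $i\in[d]$ and $x'\in B(x,\rho)$.
\item\label{G3} The largest of $f_1(x),\dots,f_d(x)$ exceeds all the others by more than $4/\rho$.
\end{enumerate}

\begin{lem}\label{lem:onepoint}
Each $x\in X$ is bad with probability at most $1/100$.
\end{lem}

\begin{proof}
Condition \ref{G1} fails with probability at most $2de^{-2\rho}$. Each difference in \ref{G2} has variance at most $2\eta(\rho+1)\le4\rho^{-5}$. So by \eqref{eq:volume}, condition \ref{G2} fails with probability at most $2de^{\rho^2}e^{-\rho^3/8}$.

Let $\varphi$ be the standard normal density, and let $\Psi(z)=\int_z^\infty\varphi$. We use the usual bound $\varphi(z)\le(1+\max\{z,0\})\Psi(z)$. Fix $i$ and condition on $\xi_j(x)$ for all $j\ne i$. There is then a number $z_i$ such that $f_i(x)$ is largest exactly when $\xi_i(x)\ge z_i$. If $f_i(x)$ is largest, \ref{G1} holds, and \ref{G3} fails, then
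\[z_i\le\xi_i(x)\le\min\{z_i+4/\rho,\ 2\sqrt\rho\}.\]
This has conditional probability at most $(4/\rho)(1+2\sqrt\rho)\Psi(z_i)$. Now $\mathbb E\,\Psi(z_i)$ is the probability that $f_i(x)$ is largest, and these probabilities sum to $1$. Hence the probability that \ref{G1} holds and \ref{G3} fails is at most $(4/\rho)(1+2\sqrt\rho)$. Since $d\le2^\rho$, all three bounds tend to zero as $\rho\to\infty$.
\end{proof}

Call a subset of $X$ \define{scattered} if its points are at pairwise distances greater than $r$.

\begin{lem}\label{lem:manypoints}
If $Y\subseteq X$ is scattered and $|Y|=L$, then all points of $Y$ are bad with probability at most $e^{-L}$.
\end{lem}

\begin{proof}
The balls $B(x,\rho)$ with $x\in Y$ are disjoint, and their union $Z$ has at most $Le^{\rho^2}\le e^{2\rho^2}$ points. Let $\Sigma$ be the covariance matrix of $\xi_1$ on $Z$. Obtain $\Sigma_0$ from $\Sigma$ by replacing all entries between different balls by zero. Each replaced entry is at most $e^{-\eta(r-2\rho)}\le e^{1-\rho^3}$, and all eigenvalues of $\Sigma_0$ are at least $\eta$. So the symmetric matrix $\Sigma_0^{-1/2}(\Sigma-\Sigma_0)\Sigma_0^{-1/2}$ has Frobenius norm at most $\rho^6e^{2\rho^2+1-\rho^3}$. In particular, its eigenvalues $\lambda_j$ satisfy $d\sum_j\lambda_j^2\le1/2$.

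Let $\Prob$ be the joint law of $\xi_1,\dots,\xi_d$ on $Z$, and let $\Prob_0$ be the corresponding law with $\Sigma_0$ in place of $\Sigma$. For $|\lambda|<1$, the density of the normal law with variance $1+\lambda$, relative to the standard normal law, has second moment $(1-\lambda^2)^{-1/2}$ under the latter. Diagonalising $\Sigma$ and $\Sigma_0$ simultaneously, we obtain
\[\int\Bigl(\frac{\mathrm d\Prob}{\mathrm d\Prob_0}\Bigr)^2\mathrm d\Prob_0=\prod_j(1-\lambda_j^2)^{-d/2}\le\exp\Bigl(d\sum_j\lambda_j^2\Bigr)\le4.\]
Let $E$ be the event that all points of $Y$ are bad. Under $\Prob_0$, the restrictions of the fields to different balls are independent, and each has the same law as under $\Prob$. So $\Prob_0(E)\le100^{-L}$ by Lemma~\ref{lem:onepoint}. The Cauchy--Schwarz inequality now gives $\Prob(E)\le2\cdot10^{-L}\le e^{-L}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
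Perform $M=8\rho^{10}$ independent trials of the experiment above, and call a point \emph{exceptional} if it is bad in every trial. Let $G$ be the graph on $X$ in which distinct points are adjacent if their distance is at most $3r$.

A connected set of $L$ vertices of $G$ is the vertex set of a walk with at most $2L$ steps. By \eqref{eq:volume}, the number of such sets is at most $|X|e^{6\rho rL}\le e^{7\rho^{10}L}$. By Lemma~\ref{lem:manypoints}, a scattered set of size $L$ consists of exceptional points with probability at most $e^{-ML}$. We may therefore fix an outcome in which no connected scattered set of size $L$ consists of exceptional points.

\emph{Points that are not exceptional.} For such a point $x$, let $\kappa(x)\in[M]$ be the first trial in which it is good, and let $\iota(x)$ maximise $f_i(x)$ in that trial. By \ref{G1}, we have $x_{\iota(x)}\ge\max_ix_i-4\rho^{5/2}$, which gives \ref{M1}. If $\|x-x'\|_1\le\rho$, then in this trial \ref{G2} gives $|f_i(x')-f_i(x)|\le2/\rho$ for all $i$. By \ref{G3}, the maximiser at $x'$ is also $\iota(x)$. So \ref{M2} holds for values of $\kappa$ in $[M]$.

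\emph{Exceptional points.} Let $Y$ be a maximal scattered set of exceptional points. Every component of $G[Y]$ has fewer than $2^\rho$ vertices. We divide $Y$ into \emph{clusters} in rounds. At the start of a round, let $G'$ be the subgraph induced by the points of $Y$ that are not yet in a cluster. While $G'$ has a vertex $z$, let $B_h$ denote the ball of radius $h$ around $z$ in the graph $G'$, and take the least $h\ge0$ with $|B_{h+1}|\le2|B_h|$. Since $|B_h|\ge2^h$, we have $h<\rho$. Declare $B_h$ to be a cluster with \emph{centre} $z$, and delete $B_{h+1}$ from $G'$. No edge of $G$ joins different clusters of the same round. Each round places at least half of the remaining points of every component of $G[Y]$ into clusters, so there are at most $\rho$ rounds.

For each exceptional $x$, use the maximality of $Y$ to fix $\pi(x)\in Y$ within distance $r$ of $x$. If the cluster of $\pi(x)$ has centre $z$ and was created in round $j$, put $\kappa(x)=M+j\le\rho^{11}$, and let $\iota(x)$ be the least index of a largest coordinate of $z$. As $\|x-z\|_1\le r+3r\rho\le4\rho^{10}$, we have $x_{\iota(x)}\ge\max_ix_i-8\rho^{10}$, which gives \ref{M1}.

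Finally, let $x$ and $x'$ be exceptional points with $\kappa(x)=\kappa(x')$ and $\|x-x'\|_1\le\rho$. Then $\pi(x)$ and $\pi(x')$ are at distance at most $2r+\rho\le3r$, so they are equal or adjacent in $G$. Their clusters were created in the same round, and hence coincide. Thus $\iota(x)=\iota(x')$, and \ref{M2} holds.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that, for all $k\ge4$ and large $n$, the codegree threshold for a spanning tight component lies between $cn$ and $n/4$. We close with the questions that this leaves open.

\paragraph{The limiting threshold.} Let $\theta_k$ be the infimum of all $\delta$ such that, for large $n$, every $n$-vertex $k$-graph with minimum codegree at least $\delta n$ has a spanning tight component. Passing to the link of a vertex shows that $\theta_{k+1}\le\theta_k$. The sequence begins with $\theta_2=1/2$, $\theta_3=1/3$, and $\theta_4=1/4$, and by Theorem~\ref{thm:main} it converges to a positive number.

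\begin{prob}
Determine $\lim_{k\to\infty}\theta_k$.
\end{prob}

The constant $c$ produced by our proof is extremely small, and we do not expect it to be close to the truth. In the other direction, we do not know whether the limit is smaller than $1/4$.

\paragraph{Small uniformities.} Theorem~\ref{thm:main} contradicts Conjecture~\ref{conj:main} only when $k\ge1/c$. In particular, it leaves the case $k=5$ undecided.

\begin{prob}
What is the least $k$ for which $\theta_k>1/k$?
\end{prob}

\paragraph{Large components.} The size of the largest tight component forced by a given codegree was studied for $3$-graphs in \cite{GHM}, and the question for $4$-graphs was raised in \cite{DHLNZ}. For each fixed $\delta\le c$, Theorem~\ref{thm:main} and Observation~\ref{obs:upper} show that, in the worst case, the largest tight component at codegree $\delta n$ misses $\Theta_\delta(n/k)$ vertices, uniformly in $k$ and $n\ge k/c$. It would be interesting to know whether the same is true for every fixed $\delta<\lim_{k\to\infty}\theta_k$.

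\end{document}
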